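# Private metric k-median with optimal approximation ratio and optimal additive error

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed γ > 0 we give a polynomial-time, pure ε-differentially private algorithm for metric k-median with cost (1+2/e+γ)·OPT + O(Δk log(em/k)/ε). Here m is the number of candidate centers and Δ is the diameter. The ratio is optimal even without privacy, unless NP ⊆ BPP. For m ≥ 24k the additive term is optimal up to a constant factor, even with unlimited time. The result follows from a transfer theorem: any non-private algorithm that approximates the standard LP using k+O(1) centers yields a private algorithm with k centers, essentially the same ratio, and optimal additive error. For metric k-means this gives ratio 5+γ.

## 1. Problem and results

The public input is a finite metric space (V,d), a set F ⊆ V of m ≥ 2 candidate centers, and an integer 1 ≤ k ≤ m. The private input is a multiset D of clients in V. Neighboring datasets differ by adding or removing one client.

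Fix an integer p ≥ 1 and put

$$\ell(x,S)=\min_{f\in S}d(x,f)^p,\qquad \mathrm{cost}(S)=\sum_{x\in D}\ell(x,S).$$

The cases p = 1 and p = 2 are k-median and k-means. Let OPT_h be the least cost of h centers from F, and let OPT = OPT_k. We scale the diameter Δ to 1; in general, additive errors are multiplied by Δ^p. Throughout, 0 < ε ≤ 1 and

$$\Lambda=\frac{k\ln(em/k)}{\varepsilon}.$$

Note that Λ ≥ k/ε and Λ ≥ (ln m)/ε.

The algorithm is given a public bound n on |D|. This bound affects the running time but not the error, and privacy holds even if it is violated. "Polynomial time" means polynomial in the input length, n, and 1/β, where β is the failure probability. As usual, we assume exact sampling from the noise distributions.

### Previous results

The best previous polynomial-time guarantees for k-median that we know of are listed below, for constant β.

| Source | Privacy | Ratio | Additive error |
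|---|---|---|---|
| Gupta et al. [1] | ε | 5+γ (stated as 6) | O(k² log²(mn)/ε) |
| Jones, Nguyen, Nguyen [2] | (ε,δ) | 2M+1+γ | O(k log(mn) log(1/δ)/ε) |
| Ghazi et al. [3] | ε | unspecified constant | O(k log(mn)/ε) |
| **This paper** | ε | **1+2/e+γ** | **O(k log(em/k)/ε)** |

Here M is the ratio of a non-private algorithm. The best such ratio is now 1+2/e+γ ≈ 1.736 [4], with which [2] gives about 4.47. Adding noise to the whole histogram preserves M, but has additive error O(|V|/ε). Gupta et al. [1] proved an additive lower bound of Ω(k log(m/k)/ε).

### What is new

For y ∈ ℝ^F with y ≥ 0, let |y| be its total mass. Define

$$B_x(t)=\{f\in F:\ell(x,f)\le t\},\qquad \ell(x,y)=\int_0^1\big(1-y(B_x(t))\big)_+\,dt,$$

and cost(y) = Σ_{x∈D} ℓ(x,y). This function is convex and agrees with cost(S) on indicator vectors. The value LP_h = min{cost(y) : |y| ≤ h} is the value of the standard LP relaxation.

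An **(α,c)-rounding** is a non-private polynomial-time algorithm that, given any client multiset and budget h, returns at most h+c centers of expected cost at most α·LP_h + 1.

**Theorem 1 (transfer).** Fix p, γ > 0 and an integer c ≥ 0. Let E = C·(Λ + ln(1/β)/ε), where C is a sufficiently large constant depending only on the fixed parameters.

**(a)** There is a polynomial-time ε-DP algorithm that outputs either at most k centers or a fractional solution of mass at most k−c. With probability at least 1−β, its output costs at most (1+γ)OPT + E.

**(b)** If an (α,c)-rounding exists for a constant α, there is a polynomial-time ε-DP algorithm that outputs at most k centers. With probability at least 1−β, they cost at most (α+γ)OPT + E.

For each fixed τ > 0, (α,c)-roundings with constant c are known for:

- p = 1 and α = 1+2/e+τ [4, §2.2];
- p = 1 and α = 1.9999 [6, Theorem 1.1 and the discussion after it];
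- every p and α = (3^p+1)/2+τ [5].

Each of these papers bounds a solution with k+O(1) centers against the standard LP. The "+1" in our definition absorbs two technicalities. Repeated clients can be separated by pendant edges of negligible length. An algorithm that meets its budget with probability 1−O(τ) can be repeated polynomially many times, with an arbitrary fallback.

**Corollary 2.** For every fixed γ > 0, there are polynomial-time ε-DP algorithms that output at most k centers and, with probability at least 1−β, achieve

$$\text{k-median:}\quad \mathrm{cost}\le\Big(1+\frac2e+\gamma\Big)\mathrm{OPT}+O_\gamma\Big(\frac{\Delta}{\varepsilon}\Big(k\log\frac{em}{k}+\log\frac1\beta\Big)\Big),$$

$$\text{k-means:}\quad \mathrm{cost}\le(5+\gamma)\,\mathrm{OPT}+O_\gamma\Big(\frac{\Delta^2}{\varepsilon}\Big(k\log\frac{em}{k}+\log\frac1\beta\Big)\Big).$$

The ratios in the corollary come from the recent preprints [4] and [5], which we use as black boxes and do not reprove. Theorem 1 does not depend on them. Section 8 shows that both terms of the k-median bound are optimal.

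### Approach

The algorithms of [2,3] move every client to a nearby private center and solve the moved instance. That step loses a constant factor, so we use it only to get a starting point.

We then solve the LP privately, with a price λ per unit of opening. The main difficulty is that λk can be far larger than OPT, so even a small relative error on opening costs is too much. Sections 3 and 4 find a set T that differs from a near-optimal solution in only about OPT/λ centers. Sections 5 and 6 give a solver whose error in opening costs is proportional to that difference, instead of to k. Section 7 removes the price and rounds without looking at the data.

## 2. Tools

The notation O(·) hides dependence on p and α, and O_θ(·) also hides dependence on θ. We call a routine *private* if it is C′ε-DP for a constant C′ depending only on the fixed parameters. We will compose a constant number of private routines and rescale ε at the end. *Laplace noise* always has scale 1/ε.

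For s,t ≥ 0 we use (s+t)^p ≤ 2^p(s^p+t^p). Also, for each θ ∈ (0,1) there is Γ = Γ(p,θ) ≥ 1 with

$$(s+t)^p\le(1+\theta)s^p+\Gamma t^p. \tag{1}$$

A *scan* of a multiset S is a sequence of tests. Test j is accepted with probability

$$\min\Big\{1,\ \exp\Big(\sum_{x\in S}\varphi_j(x)-\tau_j\Big)\Big\}.$$

The function φ_j ≥ 0 and the real number τ_j depend only on public information and earlier outcomes. Set q = ε/2.

**Lemma 3 (following [3]).** Suppose that Σ_{j accepted} φ_j(x) ≤ η ≤ 1 for every x ∈ V and every transcript. Then adding a client to S multiplies the probability of any transcript by at most e^η. If S contains each client of D independently with probability q, the transcript is ε-DP in D.

*Proof.* Adding x never increases a rejection probability. It multiplies the acceptance probability of test j by at most e^{φ_j(x)}. This proves the first claim.

For the second, condition on whether the added client is sampled. The ratio of transcript probabilities lies between 1−q ≥ e^{−ε} and 1+q(e−1) ≤ e^ε. ∎

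**Lemma 4 (private selection, following [7,8]).** Suppose a private polynomial-time *trial* with countable range outputs a solution of cost at most G with probability at least π. Here π is known, while G may depend on D. Then a private algorithm using O(1/(πβ)) trials returns a solution of cost at most G + O(log(2/(πβ))/ε) with probability at least 1−β.

*Proof.* Attach to the trial's output a score, equal to its cost plus Laplace noise. This pair is ε′-DP for some ε′ = O(ε).

Let N = ⌈2/(πβ)⌉ and draw u uniformly from [0,1]. Run each of N independent trials with probability u. Return the output with least score, or a fixed solution if no trial ran.

Let ψ(Y,s) be the density of one trial's output and score, and let Q(s) be the probability that its score is below s. The winning pair has density

$$\int_0^1 Nu\,\psi(Y,s)\,(1-uQ(s))^{N-1}\,du.$$

For a neighboring dataset we have ψ ≤ e^{ε′}ψ′ and Q ≥ e^{−ε′}Q′. Substituting u = e^{ε′}u′ bounds the density ratio by e^{3ε′}. The event that no trial runs is independent of the data.

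The probability that no successful trial runs is ∫₀¹(1−uπ)^N du ≤ β/2. Except with probability β/2, all score noises have magnitude at most ln(2N/β)/ε. ∎

Since Λ ≥ (ln m)/ε, it suffices to build a trial that succeeds with probability m^{−O(1)}.

## 3. A coarse solution

**Lemma 5.** There is a private algorithm that, given h ≤ k and W > 0, outputs h centers T₀. If W ≥ OPT_h + Λ, then 𝔼 cost(T₀) = O(W).

*Proof.* We use a noisy ball-selection rule in the style of Mettu and Plaxton [9]. Write B(f,r) for the closed metric ball. Put ν = 4W/k, so that qν/2 ≥ ln(em/k).

Sample S from D at rate q, and let A consist of one fixed center. Let r run upward through the powers of two, from below one eighth of the least positive distance up to 1. For each r, go through the f ∈ F. If d(f,A) > 4r, add f to A with probability

$$\min\{1,\exp(|S\cap B(f,r)|-q\nu/r^p)\}.$$

The balls B(f,2r) of accepted pairs (f,r) are disjoint. Hence Lemma 3 applies with η = 1.

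*Size of A.* Fix an optimal set O of h centers. Call (f,r) *dense* if r^p|D∩B(f,r)| ≥ ν/4. At most k accepted balls B(f,2r) meet O. Every other accepted dense pair contributes at least ν/4 to cost(O). So at most 2k dense pairs are accepted.

A pair that is not dense is accepted with probability at most

$$\exp\big((e-1)q|D\cap B(f,r)|-q\nu/r^p\big)\le e^{-q\nu/(2r^p)}\le\Big(\frac{k}{em}\Big)^{1/r}.$$

These bounds sum to at most k over all f and r. Thus 𝔼|A| ≤ 3k+1.

*Cost of A.* Fix o ∈ O∖A, and take the radius r with d(o,A)/8 ≤ r < d(o,A)/4. The pair (o,r) was tested and rejected, so |S∩B(o,r)| < qν/r^p.

Every client x satisfies d(x,A) ≤ 9 max{d(x,o), r}. The clients of o therefore pay at most 9^p times the sum of their optimal cost and z_r, where z_r = r^p|D∩B(o,r)|.

For each fixed r with z_r > 2ν, a Chernoff bound shows that |S∩B(o,r)| < qν/r^p has probability at most e^{−qz_r/8}. Since z_{2r} ≥ 2z_r, we have Σ_r z_r e^{−qz_r/8} = O(1/q). Hence

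$$\mathbb E\,\mathrm{cost}(A)\le 9^p\big(\mathrm{OPT}_h+2k\nu+O(k/q)\big)=O(W).$$

*Reduction to h centers.* As in [2], move each client to its nearest point of A. Add Laplace noise to the counts, and round them to integers in [0,n]. Run a non-private constant-factor algorithm, such as local search [10], on this instance. Pad its output to exactly h centers.

Let Ξ be the total absolute error in the counts, so 𝔼Ξ = O(k/ε). For every center set, its cost on either instance is at most a constant times the sum of its cost on the other, cost(A), and Ξ. The claim follows. ∎

## 4. Getting within a few swaps of a good solution

Call O **μ-irreducible** if |O| = 1, or if deleting any one center increases its cost by at least μ. The next lemma uses ideas from stability arguments [11], local recentering [12], and the counting of well-separated pairs [13].

**Lemma 6.** Fix 0 < θ ≤ 1/60. Given a set T₀ of h ≤ k centers, a private algorithm outputs h centers T with 𝔼 cost(T) = O(cost(T₀)+Λ). Moreover, for every μ > 0 and every μ-irreducible O with |O| = h, there is a set O′ depending on T such that |O′| ≤ h and

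$$\mathbb E\,\mathrm{cost}(O')\le(1+O(\theta))\,\mathrm{cost}(O)+O(\Lambda),\qquad |O'\triangle T|\le O_\theta\Big(\frac{\mathrm{cost}(O)+\mathrm{cost}(T_0)}{\mu}\Big).$$

*Proof.* For a ∈ T₀, define

$$L_a=d(a,T_0\setminus\{a\}),\qquad Q_a=B(a,L_a/10),\qquad F_a=F\cap B(a,3\theta L_a).$$

If h = 1, take Q_a = V and F_a = F instead. Use the exponential mechanism [14] to choose t_a ∈ F_a with probability proportional to exp(−ε Σ_{x∈D∩Q_a} ℓ(x,t_a)). Output T = {t_a : a ∈ T₀}.

The sets Q_a are disjoint and F_a ⊆ Q_a, so this is private. Call the amount by which t_a is worse on D∩Q_a than the best point of F_a its *excess*. By concavity of the logarithm, the total expected excess is at most Σ_a(1+ln|F_a|)/ε ≤ Λ. For h = 1, taking O′ = T finishes the proof. Assume h ≥ 2.

Clients in Q_a have a as their nearest point of T₀, and a ∈ F_a. A client x outside Q_a has d(x,t_a) ≤ 2d(x,a). This proves the bound on cost(T).

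For o ∈ O, let R_o = d(o,O∖{o}). Call o *matched* if its nearest point a(o) ∈ T₀ is within distance θR_o.

Suppose o is unmatched. Every client x of o satisfies R_o ≤ (d(x,o)+d(x,T₀))/θ. After deleting o, this client pays at most

$$(d(x,o)+R_o)^p\le(4/\theta)^p\big(\ell(x,O)+\ell(x,T_0)\big).$$

By irreducibility, the number of unmatched centers is therefore at most

$$\sigma=(4/\theta)^p\big(\mathrm{cost}(O)+\mathrm{cost}(T_0)\big)/\mu.$$

The open balls of radius R_o/2 around the points o ∈ O are disjoint. So matched centers have distinct partners a(o). Since |T₀| = |O|, at most σ points of T₀ are not partners.

Call a matched center o *good* if R_o/3 ≤ L_{a(o)} ≤ 3R_o. We count the two ways this can fail.

- If L_{a(o)} < R_o/3, the open ball around o contains a second point of T₀. That point is not a partner. This happens for at most σ centers.
- Suppose L_{a(o)} > 3R_o, and let o′ be a nearest other center to o. If a matched o″ ≠ o had d(o″,o′) ≤ R_o, then R_{o″} ≤ R_o. This would give d(a(o),a(o″)) ≤ (2+2θ)R_o, a contradiction. So o′ is unmatched, and o is its unique closest matched center. This also happens for at most σ centers.

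Form O′ by replacing each good o with t_{a(o)}. Then |O′△T| ≤ 6σ.

Let o be good and a = a(o). Then o ∈ F_a, and Q_a lies in the open ball of radius R_o/2 around o. So the clients in Q_a were served by o, and their total cost rises by at most the excess of t_a.

Any other client x of o has d(x,o) ≥ (1/10−3θ)L_a ≥ L_a/20. Since d(o,t_a) ≤ 6θL_a, its distance rises by a factor of at most 1+120θ. Summing over clients proves the lemma. ∎

## 5. Private fractional coverage

An *item* i has a gain function g_i : F → [0,∞). Its value under z ≥ 0 is

$$\mathrm{val}_i(z)=\int_0^\infty\min\{1,\,z(\{f:g_i(f)\ge t\})\}\,dt=\max\Big\{\sum_f g_i(f)z'_f:\ 0\le z'\le z,\ |z'|\le1\Big\}. \tag{2}$$

For a set Z, this is the largest gain in Z, or 0 if Z is empty.

Each client x ∈ D is an item, with gain g_x ≤ 1 given by a public function of its location. There may also be public items with arbitrary gains. Let Val(z) be the sum of all item values.

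**Lemma 7.** Let λ > 0, and let 1/η ≥ 4 be an integer. A private algorithm outputs z ≥ 0 such that, for every Z ⊆ F with |Z| ≤ k,

$$\mathbb E\big[\mathrm{Val}(z)-\lambda|z|\big]\ge(1-4\eta)\,\mathrm{Val}(Z)-\lambda|Z|-O(\Lambda/\eta^3).$$

*Proof.* The algorithm is a discretized online gradient method on the dual variables. Put R = η^{−2} and κ = ηq/R. Sample the clients at rate q. Give weight s_i = e^{−η}/q to sampled clients, weight 0 to other clients, and weight 1 to public items. Write Val^s for the weighted total value.

For each item i and level t > 0, keep a counter ω_{i,t} ∈ {0,η,…,1}, initially 1. Only O(m) distinct counters per item are needed. The current score of f is

$$G(f)=(1-\eta)\sum_i s_i\int_0^{g_i(f)}\omega_{i,t}\,dt.$$

Perform R rounds, each consisting of two steps.

1. Go through F in a fixed order. Accept f with probability min{1, (k/(em))·e^{κ(G(f)−λ)}}. On acceptance, decrease by η every positive counter ω_{i,t} with t ≤ g_i(f).
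2. Increase by η every counter that is below 1.

Let z_f be the number of times f was accepted, divided by R.

*One counter.* Fix (i,t), and define:

- M, the number of acceptances of centers with g_i(f) ≥ t;
- P, equal to 1−η times the sum of the counter's values just before those acceptances;
- Q, equal to 1−η times the sum over rounds of its value at the end of step 1.

We claim that

$$P\le\min\{R,M\},\qquad \min\{R,M\}-P+Q\ge(1-3\eta)R. \tag{3}$$

Let N be the number of decrements. Then N ≤ M and N ≤ R+1/η = (1+η)R. Since P ≤ (1−η)N, the first inequality follows.

For the second, note that min{R,M} ≥ N−ηR. So its left side is at least

$$\sum_{\text{decrements}}(1-\omega^{\rm before})+\sum_{\text{rounds}}\omega^{\rm end}-2\eta R.$$

The counter starts at its maximum. Hence every increment from ω to ω+η can be paired with a distinct earlier decrement from ω+η to ω. Each such pair contributes 1−η to the two sums. A round with no increment contributes 1. This proves (3).

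*Privacy.* The counters of every possible client are determined by the transcript. By (3) and g_x ≤ 1, a sampled client contributes at most κR/q = η in total to the exponents of accepted tests. So Lemma 3 applies.

Its first claim also gives 𝔼[val_x(z) | x sampled] ≤ e^η 𝔼[val_x(z) | x not sampled]. Hence 𝔼[s_x val_x(z)] ≤ 𝔼 val_x(z). We obtain

$$\mathbb E\,\mathrm{Val}(z)\ge\mathbb E\,\mathrm{Val}^s(z),\qquad \mathbb E\,\mathrm{Val}^s(Z)\ge(1-\eta)\,\mathrm{Val}(Z), \tag{4}$$

where the second inequality holds because Z is fixed.

*Utility.* Let τ = ln(em/k)/κ. A test with score G satisfies

$$\mathbb E\big[(G-\lambda)\mathbf 1_{\rm accept}\big]\ge(G-\lambda-\tau)_+-\frac{k}{m\kappa}. \tag{5}$$

Indeed, it is surely accepted if G ≥ λ+τ. If G < λ, use ue^{−κu} ≤ 1/κ with u = λ−G. In between, the left side is nonnegative.

Apply the second inequality of (3) to those (i,t) for which some f ∈ Z has g_i(f) ≥ t. Apply the first to all other (i,t). Integrating over t and summing with weights gives

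$$R\,\mathrm{Val}^s(z)\ge\sum_{\text{acceptances}}G+(1-3\eta)R\,\mathrm{Val}^s(Z)-\sum_{\text{rounds}}\sum_{f\in Z}G^{\rm end}(f).$$

Scores only decrease during step 1. So (5) gives

$$\mathbb E\sum_{\text{acceptances}}(G-\lambda)\ge\mathbb E\sum_{\text{rounds}}\sum_{f\in Z}\big(G^{\rm end}(f)-\lambda-\tau\big)-Rk/\kappa.$$

There are R|z| acceptances. Combine the last two displays, divide by R, and apply (4). The additive loss is at most kτ+k/κ = O(Λ/η³). ∎

## 6. Optimizing near a given solution

This is the main lemma. Centers shared by T and O cause no error in the opening cost.

**Lemma 8.** Let 1/θ ≥ 4 be an integer. Given λ > 0 and a nonempty set T of at most k centers, a private algorithm outputs y ≥ 0 such that, for every nonempty O ⊆ F with |O| ≤ k,

$$\mathbb E[\mathrm{cost}(y)+\lambda|y|]\le \mathrm{cost}(O)+\lambda|O|+O(\theta)\big(\mathrm{cost}(T)+\mathrm{cost}(O)+\lambda|O\triangle T|\big)+O_\theta(\Lambda).$$

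*Proof.* We regard T as open by default and express the possible savings as a coverage problem. A client item represents a shorter connection. A public item for a ∈ T represents the saving from closing a.

Take Γ from (1), and put K = 3Γ/θ².

**Step 1: cores and caps.** Partition V by nearest point of T, breaking ties publicly. Let D_a be the clients in the cell of a, and put ρ_x = ℓ(x,T). Release

$$w_a=\max\{1,\ |D_a|+\text{Laplace noise}\}.$$

Define

$$C_a=\{x\in D_a:\Gamma\rho_x\le\theta\lambda/w_a\},\qquad N_a=\{f\in F\setminus\{a\}:\ell(a,f)\le\lambda/(\theta w_a)\}.$$

We call C_a the *core* of a. Release v_a = max{0, |C_a| + Laplace noise}. Both releases are private histograms.

Let ξ_a be the sum of the absolute errors of w_a and v_a. Then 𝔼Σ_a ξ_a = O(k/ε). Since ρ_x ≤ 1,

$$\Gamma\sum_{x\in C_a}\rho_x\le\theta\lambda+\Gamma\xi_a. \tag{6}$$

Give each x ∈ D_a a *cap*

$$H_x=\begin{cases}\rho_x,&x\in C_a,\\ \max_{f\in N_a\cup\{a\}}\ell(x,f),&x\notin C_a.\end{cases}$$

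Given the released values, this is a public function of the location of x, and H_x ≤ 1. If x ∉ C_a and f ∈ N_a, then ℓ(a,f) ≤ Γρ_x/θ². So (1) gives H_x ≤ Kρ_x, and

$$\sum_x H_x\le K\,\mathrm{cost}(T). \tag{7}$$

**Step 2: peeling.** We find a subset of T in which no center is heavily relied on below the caps. For P ⊆ T and a ∈ P, put

$$\mathrm{load}_P(a)=\sum_{x\in D}\int_0^{H_x}\mathbf 1\big[a\in B_x(t),\ |B_x(t)\cap P|\le1/\theta\big]\,dt.$$

The load vector has ℓ₁-sensitivity at most 1/θ.

Let J = ⌈K/θ²⌉ and P₁ = T. In round j = 1,…,J, add Laplace noise to the loads of P_j. Obtain P_{j+1} by deleting all centers whose noisy load exceeds θλ. Finally, set P = P_j for a uniformly random j ≤ J. This is private.

A fixed pair (x,t) contributes to the load of at most 1/θ centers at their times of deletion. By (7), the loads at deletion total at most K·cost(T)/θ.

A retained center has load at most θλ plus the magnitude of its noise. A deleted center has load at least θλ minus the magnitude of its noise. Writing ov = Σ_{a∈P}(load_P(a)−θλ)₊ for the total overload, we get

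$$\mathbb E\,\mathrm{ov}\le\theta\,\mathrm{cost}(T)+k/\varepsilon,\qquad \lambda\,\mathbb E|T\setminus P|\le K\,\mathrm{cost}(T)/\theta^2+O_\theta(k/\varepsilon). \tag{8}$$

**Step 3: coverage.** For a client x, put

$$b_x=\min\{H_x,\ell(x,P)\},\qquad g_x(f)=(b_x-\ell(x,f))_+,$$

where ℓ(x,∅) = ∞. For each a ∈ T, create a public item with gains

$$g_a(f)=\begin{cases}\lambda,&f=a,\\ (1-\theta)\big((1-2\theta)\lambda-(1+\theta)v_a\ell(a,f)\big)_+,&f\in N_a,\\ 0,&\text{otherwise.}\end{cases}$$

Run Lemma 7 with η = 1/⌈K/θ³⌉ to obtain z. For each a, let (z_{af})_f be the greedy maximizer in (2), using only centers of positive gain. Set

$$\delta_a=(1-\theta)\sum_{f\in N_a}z_{af},\qquad y=z+\sum_{a\in T}(1-z_{aa}-\delta_a)\,\mathbf 1_a.$$

Output y. Note that y ≥ z, and that y_a ≥ 1−δ_a ≥ θ for every a ∈ T.

**The coverage objective bounds the true cost.** Put Φ = Σ_x b_x + λ|T|. We claim that

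$$\mathrm{cost}(y)+\lambda|y|\le\Phi-\mathrm{Val}(z)+\lambda|z|+\mathrm{ov}+3\Gamma\sum_a\xi_a. \tag{9}$$

Split the integral defining ℓ(x,y) into three ranges.

*Range t < b_x.* Since y ≥ z, this range contributes at most b_x − val_x(z).

*Range b_x ≤ t < H_x.* Here B_x(t) meets P. If it contains more than 1/θ points of P, its mass is at least 1. Otherwise the integrand is at most δ_a for any a ∈ B_x(t)∩P. The total over all clients is at most

$$\sum_{a\in P}\delta_a\,\mathrm{load}_P(a)\le\theta\lambda\sum_{a\in T}\delta_a+\mathrm{ov}.$$

*Range t ≥ H_x.* For x ∈ D_a, consider the probability vector

$$\pi_a=(1-\delta_a)\mathbf 1_a+(1-\theta)\sum_{f\in N_a}z_{af}\mathbf 1_f.$$

We have π_a ≤ y, so the range contributes at most Σ_f π_a(f)(ℓ(x,f)−H_x)₊. This is zero for x ∉ C_a. For x ∈ C_a, the term f = a vanishes. By (1) and (6), the total over C_a is at most

$$(1-\theta)\sum_{f\in N_a}z_{af}\big((1+\theta)v_a\ell(a,f)+\theta\lambda\big)+3\Gamma\xi_a.$$

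Add the three ranges to λ|y| = λ|z| + λ|T| − λΣ_a(z_{aa}+δ_a). For each a, the terms involving the numbers z_{af} sum to exactly −val_a(z). This proves (9).

**The coverage problem has a good solution.** Let X = T∖O. For a ∈ X, let f_a be a nearest point of O. Put

$$Z=(O\setminus P)\cup\{f_a:a\in X\}\subseteq O,\qquad U=\sum_x\mathrm{val}_x(Z)+\lambda|Z\cap T|+\sum_{a\in X}g_a(f_a).$$

Since X and Z are disjoint, U ≤ Val(Z). Also P∪Z ⊇ O and |T|+|Z∖T| = |O|+|X|. Hence

$$\Phi-U+\lambda|Z|\le\lambda|O|+\sum_x\min\{H_x,\ell(x,O)\}+\sum_{a\in X}\big(\lambda-g_a(f_a)\big). \tag{10}$$

Consider a ∈ X. There are two cases.

*Case f_a ∈ N_a.* By (1) and (6),

$$\lambda-g_a(f_a)\le3\theta\lambda+v_a\ell(a,O)\le(1+\theta)\sum_{x\in C_a}\ell(x,O)+4\theta\lambda+2\Gamma\xi_a.$$

For the clients of this core, bound the minimum in (10) by H_x = ρ_x. By (6), these terms total at most θλ+Γξ_a.

*Case f_a ∉ N_a.* By the definition of N_a,

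$$\lambda<\theta w_a\ell(a,O)\le2^p\theta\sum_{x\in D_a}\big(\rho_x+\ell(x,O)\big)+\xi_a.$$

For all clients outside the cores of the first case, bound the minimum in (10) by ℓ(x,O). Writing Ψ = cost(T)+cost(O)+λ|O△T|, we obtain

$$\Phi-U+\lambda|Z|\le\mathrm{cost}(O)+\lambda|O|+O(\theta)\Psi+3\Gamma\sum_a\xi_a. \tag{11}$$

**Conclusion.** Condition on Steps 1 and 2, which determine Z. Lemma 7 gives

$$\mathbb E[\mathrm{Val}(z)-\lambda|z|]\ge U-\lambda|Z|-4\eta U-O_\theta(\Lambda).$$

By (7), U ≤ K·cost(T) + λ(|T∖P|+2|X|). So (8) and the choice of η give η𝔼U ≤ O(θ)Ψ + O_θ(Λ). Substitute these bounds and (11) into (9), take expectations, and use (8) to bound ov. ∎

## 7. Proof of Theorem 1

Fix ζ ≤ 1/3, sufficiently small in terms of γ and α. We will choose constants θ₁, θ₂ and C₀ ≥ 2, in that order. Lemma 6 is always run with θ₁, and Lemma 8 with θ₂.

We build one private trial. To *guess* a quantity means to choose it uniformly from a public list. An infeasible output is replaced by a fixed center.

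### 7.1 Estimating the scale

First, LP_k ≤ OPT ≤ 3^p(k+2)·LP_k, by the standard filtering argument. Take an optimal y of mass k. The ball around a client x of radius ((k+2)ℓ(x,y))^{1/p} has mass greater than k/(k+1). Greedily select disjoint balls in order of increasing radius. At most k are selected, and one center from each serves every client within three times its radius.

The value LP_k has sensitivity at most 1. Release

$$\tilde L=\max\{0,\mathrm{LP}_k+\text{Laplace noise}\}+C_0\Lambda,$$

and guess W among the numbers 2^j L̃ with 0 ≤ j ≤ O(log 2k). The noise has magnitude at most Λ with probability at least 1/2. So with probability Ω(1/log 2k),

$$\mathrm{OPT}+C_0\Lambda\le W\le2(\mathrm{OPT}+C_0\Lambda). \tag{12}$$

Assume (12) from now on.

Put μ = ζW/(c+1) and k′ = k−c−1. For the analysis, let O minimize cost(O)+μ|O| subject to max{1,k′} ≤ |O| ≤ k. Then

$$\mathrm{cost}(O)\le\mathrm{OPT}+\zeta W.$$

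Moreover, either O is μ-irreducible, or |O| = k′ ≥ 1. The trial guesses which case holds. In both cases we show that it reaches cost at most OPT+4ζW with probability m^{−O(1)}.

### 7.2 The irreducible case

Guess h = |O|. Run Lemma 5 with bound 3W, and then Lemma 6.

With probability at least 1/2, cost(T₀) = O(W). In that event |O′△T| ≤ s₀, for a constant s₀ depending only on p, c, ζ and θ₁.

For small θ₁ and large C₀, we have 𝔼[cost(O′) | T₀] ≤ OPT+2ζW. By Markov's inequality, cost(O′) ≤ OPT+3ζW with conditional probability Ω(ζ).

Guess O′△T among the subsets of F of size at most s₀, and output the resulting set. The guess is right with probability at least (m+1)^{−s₀}.

### 7.3 The case |O| = k′

**One price.** Fix 0 < λ ≤ 3W. Let O_λ minimize cost(S)+(λ/2)|S| over nonempty S ⊆ O, and put h = |O_λ|. This set is (λ/2)-irreducible, and

$$\mathrm{cost}(O_\lambda)\le\mathrm{cost}(O)+\tfrac\lambda2(k'-h). \tag{13}$$

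Guess h, and put W_λ = 3W+λ(k′−h). Then W_λ ≥ cost(O_λ)+Λ. Run Lemma 5 with bound W_λ, then Lemma 6, then Lemma 8.

Apply the guarantee of Lemma 8 to the set O′ that Lemma 6 associates with O_λ. Given a correct guess of h,

$$\mathbb E[\mathrm{cost}(y)+\lambda|y|]\le\mathrm{cost}(O_\lambda)+\lambda h+O(\theta_1)W_\lambda+\theta_2\,O_{\theta_1}(W_\lambda)+O_{\theta_2}(\Lambda).$$

Choose θ₁, then θ₂, then C₀ so that the last three terms total at most ζW_λ/3. By (13), the expectation is then at most

$$\mathrm{cost}(O)+\lambda k'+\zeta W\le\mathrm{OPT}+2\zeta W+\lambda k'.$$

Put G = OPT+3ζW ≤ 2W, and call y *good* if

$$\mathrm{cost}(y)+\lambda(|y|-k')\le G. \tag{14}$$

Apply Markov's inequality to the nonnegative variable cost(y)+λ|y|. Including the guess of h, the output is good with probability at least π₀ = ζ/(5k²).

**Two prices.** We use the bi-point idea of Jain and Vazirani [15]. Let λ_i = iζW/k for 1 ≤ i ≤ I = ⌈2k/ζ⌉, so that 2W ≤ λ_I ≤ 3W.

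Call i *high* if the run at λ_i is good and has mass at least k′ with probability at least π₀/2. Define *low* in the same way, with mass at most k′. Every index is high or low. One of three cases holds.

- **Index 1 is low.** A good output at λ₁ of mass at most k′ has cost at most G+λ₁k′ ≤ G+ζW.
- **Index I is high.** A good output at λ_I of mass at least k′ has cost at most G. Its mass is at most k′+G/λ_I ≤ k′+1.
- **Some i is high and i+1 is low.** Take corresponding good outputs y and y′. Both satisfy (14) at the common price λ_i if G is replaced by G+ζW. By convexity, their convex combination of mass k′ has cost at most G+ζW.

The trial guesses i < I and makes independent runs at λ_i and λ_{i+1} only. It then guesses whether to output the first result, the second, or their combination of mass k′. With probability k^{−O(1)}, it obtains mass at most k′+1 = k−c and cost at most OPT+4ζW.

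### 7.4 Part (a)

The trial composes a constant number of private routines, has finite range, and runs in polynomial time. By (12), with probability m^{−O(1)} its output costs at most (1+8ζ)OPT + 8ζC₀Λ. Apply Lemma 4 and rescale ε. ∎

### 7.5 Part (b)

We round a fractional output y without using D. The argument is the metarounding of Carr and Vempala [16], implemented with multiplicative weights.

For x ∈ V, let e_x = ℓ(x,y)+1/n. Put M = |V|/ζ. Given a distribution π on V, form an artificial instance with ⌈Mπ_x/e_x⌉ clients at each x. It has polynomial size, and y costs at most M+|V| on it.

Run the (α,c)-rounding on this instance with budget k−c. It returns a set S of at most k centers with

$$\mathbb E\sum_{x\in V}\pi_x\frac{\ell(x,S)}{e_x}\le\frac{\alpha(M+|V|)+1}{M}\le\alpha+O(\zeta).$$

Choose successive distributions π by the Hedge algorithm [17], with payoffs ℓ(x,S)/e_x ∈ [0,n]. After O(n² log|V|/ζ²) rounds, the average payoff of each x exceeds the algorithm's average payoff by at most ζ.

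Return the set S from a uniformly random round. Then 𝔼ℓ(x,S) ≤ (α+O(ζ))e_x for every x ∈ V. Since |D| ≤ n,

$$\mathbb E\,\mathrm{cost}(S)\le(\alpha+O(\zeta))\,(\mathrm{cost}(y)+1).$$

Append this post-processing step to the trial in the case of §7.3. By Markov's inequality, it succeeds with probability Ω(ζ) after a further factor 1+ζ in cost. The trial now always returns at most k centers. For small enough ζ, with probability m^{−O(1)} they cost at most (α+γ)OPT plus a constant times Λ. Apply Lemma 4 and rescale ε. ∎

## 8. Optimality

Both lower bounds are essentially known. We include the short arguments to show that they apply to guarantees of our form.

**Additive error** (compare [1]). Let m ≥ 24k and 0 ≤ δ ≤ εk/m. Take the uniform metric on V = F. Draw X₁,…,X_k independently and uniformly from V, and put t = ⌊ln(m/(8k))/ε⌋ clients at each. Then OPT = 0.

If the t clients of X_i are removed, any algorithm's output contains X_i with probability at most k/m. By group privacy, an (ε,δ)-DP algorithm on the full dataset outputs X_i with probability at most

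$$e^{t\varepsilon}(k/m+\delta/\varepsilon)\le 1/4.$$

So with probability at least 1/2 it misses at least half of the X_i, and pays at least kt/2 = Ω(Λ). This holds for every multiplicative ratio and every running time.

**Ratio.** With specified candidate centers, it is NP-hard to approximate k-median within any constant below 1+2/e, even when all client–center distances are 1 or 3 ([18]; see also [4, §1]). Replicating every client polynomially many times makes any additive error poly(|V|, log n) negligible. So a smaller ratio in Corollary 2 would imply NP ⊆ BPP.

This hardness result uses F ≠ V. Our algorithm also covers the case F = V studied in [1,2], but we do not claim that its ratio is optimal there. Nor do we claim that 5 is optimal for k-means.
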